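\documentclass[12pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[Cubes with boundaries of codimension one]{Existence of nested cubes
  with boundaries of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every metric space with a doubling measure has generalised dyadic
cubes whose boundary layers of relative width $t$ have relative measure at most
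$Ct$. This is the small boundary property of David and Christ with the optimal
exponent one, and it yields cubes of finite perimeter. We also show that every
doubling metric space has random cubes for which the probability of lying in
such a layer is at most $Ct$. Neither result assumes completeness,
connectedness or a Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $(X,d)$ be a metric space and write $B(x,r)=\{y\in X: d(x,y)<r\}$. The
space is \emph{doubling} if there is $N\in\N$ such that each ball can be
covered by $N$ balls of half its radius. A Borel regular outer measure $\mu$ on
$X$ is \emph{doubling}, with constant $D$, if
\[
  0<\mu\bigl(B(x,2r)\bigr)\le D\mu\bigl(B(x,r)\bigr)<\infty
\]
whenever $x\in X$ and $r>0$. In this case $X$ is doubling, with $N$ depending
only on $D$. A \emph{system of cubes} with ratio $0<\delta<1$ is a sequence
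$(\QQ_k)_{k\in\Z}$ of Borel partitions of $X$ such that $\QQ_{k+1}$ refines
$\QQ_k$ and each $Q\in\QQ_k$ has a point $z$ with
\begin{equation}\label{eq:balls}
  B(z,c\delta^k)\subset Q\subset B(z,C\delta^k).
\end{equation}
K\"aenm\"aki, Rajala and Suomala \cite{KRS} gave a short construction of such
systems and deduced from it that complete doubling spaces carry doubling
measures.

Condition \eqref{eq:balls} describes the size of a cube, but says little about
its boundary. We say that a set $E$ \emph{splits} a set $B$ if $B$ meets both
$E$ and $X\setminus E$, and we write
\[
  \partial_tE=\{x\in X: E\text{ splits }B(x,t)\},\qquad
  \partial_t\QQ_k=\bigcup_{Q\in\QQ_k}\partial_tQ .
\]
The cubes of David \cite{David} and Christ \cite{Christ} have the \emph{small
boundary property}
\begin{equation}\label{eq:small}
  \mu(Q\cap\partial_tQ)\le C(t/\delta^k)^\eta\mu(Q),
  \qquad Q\in\QQ_k,\ 0<t\le\delta^k,
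\end{equation}
for some $\eta>0$. For measures on Euclidean spaces, David and Mattila
\cite{DavidMattila} obtained a version of it with exponents close to one. The
probabilistic counterpart of \eqref{eq:small} asks for a random system with
\begin{equation}\label{eq:random}
  \PP(x\in\partial_t\QQ_k)\le C(t/\delta^k)^\eta,\qquad x\in X,\ t>0 .
\end{equation}
Such systems take the place of the randomly shifted grids of Nazarov, Treil and
Volberg \cite{NTV}. They were constructed in metric spaces by Hyt\"onen and
Martikainen \cite{HM}; see also \cite{HK,AH}. Hyt\"onen and Tapiola \cite{HT}
showed that \eqref{eq:random} can be achieved for each $\eta<1$ (see
\cite{Divol} for a recent application).

In $\R^n$ with the Lebesgue measure, both estimates hold with $\eta=1$ and with
no larger exponent. The value one is what gives Euclidean cubes finite
perimeter. The constructions mentioned above do not reach it, because they
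redraw every boundary in every generation and lose a constant factor each time.
Nested random partitions satisfying \eqref{eq:random} with $\eta=1$ are known
in computer science \cite{GKL,Talwar}, but their members need not contain balls
of comparable size. The difficulty is to have the linear estimate and the inner
balls at the same time.

In Theorem \ref{thm:main}, we show that for every doubling measure there is a
system of cubes satisfying \eqref{eq:small} with $\eta=1$. In Theorem
\ref{thm:random}, we show that every doubling metric space has a random system
satisfying \eqref{eq:random} with $\eta=1$. As an application, we see in
Theorem \ref{thm:perimeter} that the cubes of Theorem \ref{thm:main} have
finite perimeter. In complete Ahlfors regular spaces with a Poincar\'e
inequality, such as Carnot groups, their boundaries are Ahlfors regular of
codimension one. In Theorem \ref{thm:besov}, we show that the associated
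martingale differences describe Besov smoothness in the whole Euclidean range
$0<s<1/p$, and that averaging over the cubes is bounded at the endpoint
$s=1/p$.

We first solve the problem for partitions into two sets (Theorems
\ref{thm:cut} and \ref{thm:level}) and then assemble the cubes from these. In
Theorem \ref{thm:cut}, we minimise the measure of a transition layer at one
scale after another. Functionals of this kind have been studied in $\R^n$ (see
e.g.\ \cite{CMP}), and our comparison arguments are modelled on De Giorgi's
density estimates for minimal boundaries; see \cite{KKLS} for spaces with a
Poincar\'e inequality. Theorem \ref{thm:level} uses Lipschitz versions of the
openings and closings of mathematical morphology \cite{Serra}. Cutting along
spheres of well chosen or random radii is a standard idea (see
\cite{DavidMattila,GKL,HT}), and we pass from a tree of points to cubes as in
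\cite{Christ,KRS}.

The letters $c$ and $C$ denote positive constants which may change from line to
line. Unless otherwise stated, they depend only on $D$, or only on $N$ when no
measure is given. We write $a_+=\max\{a,0\}$ and
$\langle a\rangle=\min\{a_+,1\}$. The \emph{sides} of $E\subset X$ are $E$ and
$X\setminus E$. We call $E$ \emph{$(c,s)$-plump} if for all $x\in X$ and
$0<t\le s$ the ball $B(x,t)$ contains a ball of radius $ct$ lying on the same
side of $E$ as $x$.

\section{Construction of plump sets}

\begin{theorem}\label{thm:cut}
If $\mu$ is a doubling measure on $X$, $A\subset X$ is bounded and nonempty,
and $s>0$, then there is a set $E\subset X$ with the following properties:
\begin{enumerate}[(i)]
  \item\label{cut1} $E\setminus\partial_sA=A\setminus\partial_sA$,
  \item\label{cut2} $E$ is $(c,s)$-plump,
  \item\label{cut3} for all $x\in X$, $t>0$ and $0<R\le s$,
  \[
    \mu\bigl(\partial_tE\cap B(x,R)\bigr)\le C\frac tR\,\mu\bigl(B(x,R)\bigr).
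  \]
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge0$, let $s_k=4^{-k}s/2$ and $\tau_k=s_k/10$. A function
$u\colon X\to[0,1]$ is \emph{$k$-admissible} if
\[
  |u(y)-u(z)|\le d(y,z)/s_k\quad\text{whenever }d(y,z)<\tau_k .
\]
This class is closed under maxima and minima. We write $Z(u)=\{0<u<1\}$.

Let $u_0=\langle1-\dist(\cdot,A)/s_0\rangle$. Suppose that we have chosen a
$k$-admissible function $u_k$ for which $Z_k=Z(u_k)$ is bounded. Let
\[
  N_k=\{x\in X: B(x,\tau_k)\cap Z_k\ne\emptyset\}.
\]
A point $x\notin N_k$ is said to be \emph{settled at stage $k$}. Then $u_k$ is
identically $0$ or identically $1$ on $B(x,\tau_k)$, and we call this constant
the \emph{value} of $x$. Let $F_k$ be the union of the balls $B(x,\tau_k)$,
$x\notin N_k$. We choose $u_{k+1}$ to minimise $\mu(Z(u))$ among the
$(k+1)$-admissible functions $u$ that agree with $u_k$ on $F_k$. The function
$u_k$ is one of them, and all of them have $Z(u)$ inside the bounded set $N_k$.
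A minimiser exists: by equicontinuity and separability a minimising sequence
has a pointwise convergent subsequence, and $\mu(Z(u))$ is lower semicontinuous
under pointwise convergence by Fatou's lemma.

If $x$ is settled at stage $k$, then all points of $B(x,\tau_k/2)$ are settled
with the same value at stage $k+1$, and hence at all later stages. Let $E$ be
the set of points that are eventually settled with value $1$. Thus
\begin{equation}\label{eq:settled}
  \mathbf 1_E=u_k(x)\text{ on }B(x,\tau_k/2)\quad\text{for all }x\notin N_k .
\end{equation}
Each $x\notin\partial_sA$ is settled at stage $0$ with value $\mathbf 1_A(x)$,
which gives \eqref{cut1}. The other two claims follow from three comparisons.

\emph{Step 1. If $k\ge1$ and $x\in Z_k$, then there is $y\in B(x,2s_k)$ with
$B(y,\tau_k)\subset Z_k$.} It suffices to find $y\in B(x,2s_k)$ with
$\frac14\le u_k(y)\le\frac34$. Suppose that there is none. By symmetry, we may
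assume that $u_k(x)<\frac14$. Let
\[
  v=\min\bigl\{u_k,\langle d(\cdot,x)/s_k-1\rangle\bigr\}
  \quad\text{on }\{u_k<\tfrac14\},
\]
and $v=u_k$ elsewhere. If $v(y)\ne u_k(y)$, then $u_k(y)<\frac14$ and
$d(y,x)<\frac54s_k$, so our assumption forces $u_k<\frac14$ on all of
$B(y,\tau_k)$. It follows that $v$ is $k$-admissible. It agrees with $u_k$
outside $Z_k$, and in particular on $F_{k-1}$. But $Z(v)$ is a subset of the
open set $Z_k$ which misses a neighbourhood of $x$. This contradicts the
minimality of $u_k$.

As a consequence, if $k\ge1$, $x\in X$, $0<\rho\le\infty$, and $\varphi$ is a
positive function whose logarithm is $s_k^{-1}$-Lipschitz, then
\begin{equation}\label{eq:fat}
  \int_{N_k\cap B(x,\rho)}\varphi\,d\mu
  \le C\int_{Z_k\cap B(x,\rho+3s_k)}\varphi\,d\mu .
\end{equation}
Indeed, each point of $N_k\cap B(x,\rho)$ is within distance $2s_k+\tau_k$ of a
point $y$ with $B(y,\tau_k)\subset Z_k$. Take a maximal $s_k$-separated set of
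these points $y$. The balls $B(y,4s_k)$ cover $N_k\cap B(x,\rho)$ and the balls
$B(y,\tau_k)$ are disjoint, so \eqref{eq:fat} follows from the doubling
condition.

\emph{Step 2. There is $L=L(D)$ such that if $k\ge1$ and $x\in Z_k$, then
$B(x,Ls_k)$ contains points settled at stage $k$ with each of the two values.}
Suppose that $B(x,Ls_k)$ contains no such point of value $0$; the other case is
symmetric. Then $\{u_k=0\}\cap B(x,Ls_k)\subset N_k$. Moreover, $u_k=1$ on
$F_{k-1}\cap B(x,(L-1)s_k)$, since points settled at stage $k-1$ remain settled
and $\tau_{k-1}<s_k$. Hence, for integers $1\le i\le L-2$, we may compare $u_k$
with
\[
  \max\bigl\{u_k,\langle i+1-d(\cdot,x)/s_k\rangle\bigr\}.
\]
Writing $m(i)=\mu(Z_k\cap B(x,is_k))$, we obtain
\[
  m(i)\le\mu\bigl(N_k\cap B(x,(i+1)s_k)\setminus B(x,is_k)\bigr).
\]
Summing over $n\le i<2n$ and using \eqref{eq:fat} gives
\[
  n\,m(n)\le Cm(2n+3)\le Cm(4n),\qquad 2\le n\le L/4 .
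\]
By Step 1, $m(4)\ge c\mu(B(x,s_k))$. If $L=4^{j+1}$, it follows that
\[
  cC^{-j}4^{j(j+1)/2}\mu\bigl(B(x,s_k)\bigr)\le m(L)
  \le D^{2j+2}\mu\bigl(B(x,s_k)\bigr).
\]
This is impossible when $j$ is large enough in terms of $D$.

To prove \eqref{cut2}, let $x\in X$ and $0<t\le s$, and let $k\ge1$ be the
smallest integer with $(L+1)s_k\le t$. Then $\tau_k\ge ct$. If $x\notin N_k$,
the ball $B(x,\tau_k/2)$ is as required by \eqref{eq:settled}. If $x\in N_k$,
then by Step 2 and \eqref{eq:settled} the ball $B(x,t)$ contains balls of
radius $\tau_k/2$ on both sides of $E$.

\emph{Step 3. Fix $x\in X$ and $R>0$, and let
\[
  \varphi=e^{-d(\cdot,x)/R},\qquad I_k=\frac1{s_k}\int_{Z_k}\varphi\,d\mu .
\]
If $k\ge1$ and $s_k\le R$, then}
\begin{equation}\label{eq:almost}
  I_{k+1}\le(1+Cs_k/R)\,I_k .
\end{equation}
The functions $w_j=\langle4u_k-j\rangle$, $j=0,1,2,3$, are $(k+1)$-admissible
and agree with $u_k$ on $F_k$. The sets $Z(w_j)$ are disjoint subsets of $Z_k$.
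Given $\rho>0$, put $h=(d(\cdot,x)-\rho)/s_{k+1}$ and
\[
  v_j=\max\Bigl\{\min\bigl\{w_j,\langle2-h\rangle\bigr\},\,
                 \min\bigl\{u_{k+1},\langle h\rangle\bigr\}\Bigr\}.
\]
Then $v_j$ is $(k+1)$-admissible, $v_j=w_j$ on $B(x,\rho)$, and $v_j=u_{k+1}$
outside $B(x,\rho+2s_{k+1})$. Since
$\max\{\langle2-h\rangle,\langle h\rangle\}=1$, we also have $v_j=u_k$ on
$F_k$, and in particular $Z(v_j)\subset N_k$. Comparing $u_{k+1}$ with $v_j$
and averaging over $j$, we get
\begin{align*}
  \mu\bigl(Z_{k+1}\cap B(x,\rho)\bigr)
  &\le\tfrac14\mu\bigl(Z_k\cap B(x,\rho)\bigr)\\
  &\quad+\mu\bigl(N_k\cap B(x,\rho+2s_{k+1})\setminus B(x,\rho)\bigr).
\end{align*}
Integration over $\rho>0$ against $R^{-1}e^{-\rho/R}\,d\rho$ yields
\[
  \int_{Z_{k+1}}\varphi\,d\mu\le\frac14\int_{Z_k}\varphi\,d\mu
  +\bigl(e^{2s_{k+1}/R}-1\bigr)\int_{N_k}\varphi\,d\mu .
\]
Together with \eqref{eq:fat} and $s_{k+1}=s_k/4$, this proves
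\eqref{eq:almost}.

Finally, let $R\le s$ and let $k_0\ge1$ be the smallest integer with
$s_{k_0}\le R$. Then $s_{k_0}\ge R/8$, and the doubling condition gives
$I_{k_0}\le8R^{-1}\int_X\varphi\,d\mu\le C\mu(B(x,R))/R$. The product of the
factors in \eqref{eq:almost} over $k\ge k_0$ is bounded. Thus, by
\eqref{eq:fat},
\[
  \mu\bigl(N_k\cap B(x,R)\bigr)\le Cs_kI_k
  \le C\frac{s_k}R\,\mu\bigl(B(x,R)\bigr),\qquad k\ge k_0 .
\]
If $t>\tau_{k_0}/2$, then \eqref{cut3} is trivial. Otherwise, take the largest
$k\ge k_0$ with $t\le\tau_k/2$. Then $s_k\le80t$, and $\partial_tE\subset N_k$
by \eqref{eq:settled}. This proves \eqref{cut3}.
\end{proof}

For random cubes no measure is available. Instead, we perturb a Lipschitz
function so that all of its sublevel sets become plump.

\begin{theorem}\label{thm:level}
If $X$ is a doubling metric space, $f\colon X\to\R$ is $1$-Lipschitz, and
$s>0$, then there is a $12$-Lipschitz function $u\colon X\to\R$ such that
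$|u-f|\le s$ and $\{u<\theta\}$ is $(c,s)$-plump for every $\theta\in\R$. Here
$c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $t>0$ and suppose that $|v(y)-v(z)|\le d(y,z)$ whenever $d(y,z)<t$. Let
$\varrho(x,y)\in[0,\infty]$ be the infimum of the lengths of finite chains from
$x$ to $y$ with steps shorter than $t$. Then $v$ is $1$-Lipschitz with respect
to $\varrho$, and $\varrho(x,y)=d(x,y)$ if $d(x,y)<t$. Put
$m(y)=\inf_{B(y,t)}v$, so that $v-t\le m\le v$, and define
\[
  O_tv(x)=\min\Bigl\{v(x),\ \sup_{y\in X}\bigl(m(y)-(\varrho(x,y)-t)_+\bigr)\Bigr\}.
\]
The function $O_tv$ is again $1$-Lipschitz with respect to $\varrho$. We claim
that
\begin{equation}\label{eq:opening}
  O_tv\ge m(y)\text{ on }B(y,t)\qquad\text{and}\qquad
  O_tv(x)\le\sup_{B(x,3t)}m
\end{equation}
for all $x,y\in X$. The first inequality is immediate. For the second, it is
enough to consider the points $y$ with $d(x,y)\ge3t$ and $\varrho(x,y)<\infty$
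in the definition of $O_tv(x)$. Take a chain from $x$ to $y$ of length less
than $\varrho(x,y)+\eps$, and let $y'$ be its first point outside $B(x,2t)$.
Then $y'\in B(x,3t)$ and $\varrho(y',y)\le\varrho(x,y)+\eps-2t$, whence
\[
  m(y')\ge v(y)-\varrho(y',y)-t\ge m(y)-(\varrho(x,y)-t)-\eps .
\]
This proves \eqref{eq:opening}.

Now let $t_k=4^{-k}s/2$ and $u_0=f$. Define $u_{k+1}=O_{t_k}u_k$ for even $k$
and $u_{k+1}=-O_{t_k}(-u_k)$ for odd $k$. Then
$|u_k(y)-u_k(z)|\le d(y,z)$ whenever $d(y,z)<t_k$, and $u_{k+1}(x)$ lies
between the infimum and the supremum of $u_k$ on $B(x,t_k)$. Hence $u_k$
converges uniformly to a function $u$ with $|u-u_k|\le\frac43t_k$ and
\begin{equation}\label{eq:sandwich}
  \inf_{B(x,t_k/2)}u_{k+1}\le u(x)\le\sup_{B(x,t_k/2)}u_{k+1}.
\end{equation}
If $t_{k+1}\le d(y,z)<t_k$, then
$|u(y)-u(z)|\le d(y,z)+\frac83t_k\le12d(y,z)$. For $d(y,z)\ge t_0$, the same
bound follows by comparison with $f$.

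Let $k$ be even and $m(y)=\inf_{B(y,t_k)}u_k$. By \eqref{eq:opening} and
\eqref{eq:sandwich}, we have $u\ge m(y)$ on $B(y,t_k/2)$ for every $y$, and
$u(x)\le\sup_{B(x,4t_k)}m$ for every $x$. Take a sequence $(y_i)$ in
$B(x,4t_k)$ along which $m$ tends to this supremum. Since balls are totally
bounded, we may assume that $d(y_i,y_1)<t_k/4$ for all $i$. Then $u\ge u(x)$ on
$B(y_1,t_k/4)\subset B(x,5t_k)$. In the same way, for odd $k$ the ball
$B(x,5t_k)$ contains a ball of radius $t_k/4$ on which $u\le u(x)$. The
plumpness of $\{u<\theta\}$ follows.
\end{proof}

\section{Construction of nested cubes}\label{sec:cubes}

Let $X$ be a doubling metric space. Fix $0<\delta\le\frac1{200}$ and write
$r_l=\delta^l$. For each $l\in\Z$, fix a maximal $r_l$-separated set
$X_l\subset X$ together with an enumeration of it. Let $K=K(N)$ be an upper
bound for the number of points of $X_l$ in a ball of radius $20r_l$.

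We begin by coding systems of cubes by points of a compact space. Let $\Omega$
be the set of all sequences $\pi=(\pi_l)_{l\in\Z}$ of maps
$\pi_l\colon X_{l+2}\to X_{l+1}$ such that $d(y,\pi_l(y))\le17r_l$ for all $y$.
This is a countable product of finite sets, and we give it the product
topology. We call $\pi_l$ \emph{solid} if
$\pi_l=z$ on $X_{l+2}\cap B(z,25r_{l+1})$ for each of its values $z$. This is a
closed condition. For $k\le m$, let
\[
  \Gamma_{k,m}(\pi)=\{x\in X:\pi_k\circ\dots\circ\pi_m
  \text{ is not constant on }X_{m+2}\cap B(x,25r_{m+1})\}.
\]
The intersection of $\Gamma_{k,m}(\pi)$ with a given ball depends on only
finitely many coordinates of $\pi$.

\begin{lemma}\label{lem:tree}
If $\pi\in\Omega$ and every $\pi_l$ is solid, then there is a system of cubes
$(\QQ_k(\pi))_{k\in\Z}$ which satisfies \eqref{eq:balls} with $c=\delta$ and
$C=21$, and for which
\[
  \partial_{r_{m+1}}\QQ_k(\pi)\subset\Gamma_{k,m}(\pi)\quad\text{for all }k\le m .
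\]
\end{lemma}

\begin{proof}
A \emph{thread} of $x\in X$ is a sequence of points $z_l\in X_{l+1}$,
$l\in\Z$, with $z_l=\pi_l(z_{l+1})$ and $d(x,z_l)\le20r_l$. Starting from a
point of $X_{m+1}\cap B(x,r_{m+1})$ and applying the maps $\pi_l$, we get such
a sequence for $l\le m$. A diagonal argument then shows that $x$ has a thread.
The same argument shows that the points having a thread with a prescribed $z_l$
form a closed set.

Let $\Pi_0(x)$ be the first point of $X_1$ that occurs as $z_0$ in a thread of
$x$. For $l\ge0$, let $\Pi_{l+1}(x)$ be the first point that occurs as
$z_{l+1}$ in a thread of $x$ with $z_l=\Pi_l(x)$. For $l<0$, let
$\Pi_l=\pi_l\circ\Pi_{l+1}$. The maps $\Pi_l$ are Borel,
$\Pi_l=\pi_l\circ\Pi_{l+1}$ for all $l$, and $d(x,\Pi_l(x))\le20r_l$. Let
$\QQ_l(\pi)$ consist of the nonempty fibres of $\Pi_l$.

If $z$ is a value of $\Pi_l$ and $x\in B(z,r_{l+1})$, then
$\Pi_{l+1}(x)\in B(z,25r_{l+1})$, and so $\Pi_l(x)=z$ by solidity. This gives
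\eqref{eq:balls}. The last claim holds because $\Pi_{m+1}$ maps $B(x,r_{m+1})$
into $X_{m+2}\cap B(x,25r_{m+1})$.
\end{proof}

We now build the maps $\pi_l$ from plump sets. Fix $n\in\N$. Suppose that for
$-n\le l\le n$ and $a\in X_l$ we are given a set $E_{l,a}$, called a \emph{cut
of level $l$}, and that for some $0<c_0<1$ the following conditions hold:
\begin{enumerate}
  \item[(C1)] $B(a,r_l)\subset E_{l,a}\subset B(a,4r_l)$,
  \item[(C2)] $E_{l,a}$ is $(c_0,r_{l+1})$-plump,
  \item[(C3)] every ball of radius $c_0^Kr_l$ contains a ball of radius
  $26r_{l+1}$ which is not split by any cut of level $l$.
\end{enumerate}
Cuts with different indices are regarded as different. They are ordered by
increasing level and, within level $l$, by the enumeration of $X_l$.

Some points of $X_l$ will be given a \emph{guide}. This is a cut of level less
than $l$ which the map $\pi_l$ is meant to respect near the point. The points
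of $X_{-n}$ have no guides. Suppose that the guides have been assigned on
$X_l$, and let $b\in X_{l+1}$. A cut is \emph{available} to $b$ if it has level
$l$ or is the guide of a point of $X_l\cap B(b,5r_l)$. The \emph{candidate} of
$b$ is the first available cut that splits $B(b,60r_{l+1})$, if there is one.
It becomes the guide of $b$ provided that no point of
$X_{l+1}\cap B(b,12r_{l+1})$ has a different candidate. In all other cases $b$
has no guide. Notice that the guides on $X_l$ depend only on the cuts of levels
less than $l$.

For $x\in X$, let $\CC_l(x)$ consist of the cuts of level $l$ and the guides of
the points of $X_l\cap B(x,6r_l)$. By construction,
\begin{equation}\label{eq:oneguide}
  \CC_l(x)\text{ contains at most one cut of level less than }l .
\end{equation}
We call $x$ an \emph{$l$-corner} if two different members of $\CC_l(x)$ split
$B(x,100r_{l+1})$.

By (C1), the sets $T_a=E_{l,a}\setminus\bigcup_{b<a}E_{l,b}$, $a\in X_l$,
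partition $X$. If $a$ has a guide, we divide $T_a$ further according to the two
sides of the guide. The resulting nonempty sets are the \emph{pieces} of level
$l$. A point $z\in X_{l+1}$ is \emph{deep} if $B(z,25r_{l+1})$ lies in one
piece. The \emph{centre} of a piece is its first deep point, if it has any.

For every piece $P\subset T_a$ there is a deep point $z_P\in B(a,5r_l)$ which,
if $a$ has a guide, lies on the same side of it as $P$. To see this, take
$x\in P$ and start from the ball $B(x,r_l)$. The points of $X_l\cap B(a,9r_l)$
have at most $K$ guides, and these are $(c_0,r_l)$-plump by (C2). Applying this
to one guide after another, beginning with that of $a$, we find inside
$B(x,r_l)$ a ball of radius $c_0^Kr_l$ which lies on the required side and is
split by none of them. By (C3), it contains a ball $B(y,26r_{l+1})$ lying in
one set $T_b$. Since $d(a,b)<9r_l$, this ball lies in one piece, and any point
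of $X_{l+1}\cap B(y,r_{l+1})$ is as required. We take $z_P$ to be the first
point with the stated properties.

Define $\pi_l\colon X\to X_{l+1}$ by mapping a piece $P$ to its own centre if
it has one, and otherwise to the centre of the piece containing $z_P$. If
$x\in P\subset T_a$ and $\pi_l(x)\in T_b$, then $d(x,b)<13r_l$. Therefore
$d(x,\pi_l(x))<17r_l$, and
\begin{equation}\label{eq:sides}
\begin{gathered}
  \text{if all points of }X_l\cap B(x,13r_l)\text{ have the guide }E,\\
  \text{then $x$ and $\pi_l(x)$ lie on the same side of }E .
\end{gathered}
\end{equation}
The restriction of $\pi_l$ to $X_{l+2}$ is solid. Completing these restrictions
by arbitrary fixed maps for $|l|>n$, we obtain a point $\pi^{(n)}\in\Omega$.

The next lemma says that a boundary is redrawn only as long as it stays in a
corner. After that it follows a single cut through all finer scales.

\begin{lemma}\label{lem:key}
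For $-n\le k\le l\le m\le n$, let $V_{k,l,m}$ be the set of those $x\in X$ that
are $i$-corners for all $k\le i<l$ and for which some member of $\CC_l(x)$
splits $B(x,25r_{m+1})$. Then
\[
  \Gamma_{k,m}(\pi^{(n)})\subset\bigcup_{l=k}^mV_{k,l,m}.
\]
\end{lemma}

\begin{proof}
Let $x\in\Gamma_{k,m}(\pi^{(n)})$. For $k\le i\le m$, write
$B_i=B(x,25r_{i+1})$ and $f_i=\pi_k\circ\dots\circ\pi_i$, regarded as a map on
$X$. Since $\pi_{i+1}(B_{i+1})\subset B_i$ and $f_m$ is not constant on $B_m$,
no $f_i$ is constant on $B_i$. Let $l\in[k,m]$ be the smallest index for which
$x$ is not an $l$-corner, and let $l=m$ if there is no such index.

The ball $B_l$ meets two pieces of level $l$. So either it is split by a cut of
level $l$, or it lies in one set $T_a$ and is split by the guide of $a$. In
both cases we find $E\in\CC_l(x)$ which splits $B_l$ and is available to all
points of $X_{l+1}\cap B(x,26r_{l+1})$. It suffices to show that $E$ splits
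$B_m$. We may assume that $l<m$, and then $E$ is the only member of $\CC_l(x)$
that splits $B(x,100r_{l+1})$. Consider the following statements:
\begin{enumerate}
  \item[(a$_i$)] points of $B_i$ on the same side of $E$ have the same image
  under $f_i$,
  \item[(b$_i$)] every point of $X_{i+1}\cap B(x,26r_{i+1})$ has the candidate
  $E$.
\end{enumerate}
The piece containing a point of $B_l$ is determined by the members of
$\CC_l(x)$ to which the point belongs. This gives (a$_l$). If
$b\in X_{l+1}\cap B(x,26r_{l+1})$, then all cuts available to $b$ belong to
$\CC_l(x)$, and $B_l\subset B(b,60r_{l+1})\subset B(x,100r_{l+1})$. This gives
(b$_l$).

Suppose that (a$_i$) and (b$_i$) hold for some $l\le i<m$. By (b$_i$), all
points of $X_{i+1}\cap B(x,14r_{i+1})$ have the guide $E$. By \eqref{eq:sides},
the map $\pi_{i+1}$ preserves the sides of $E$ on $B_{i+1}$, so (a$_{i+1}$)
follows from (a$_i$). As $f_{i+1}$ is not constant on $B_{i+1}$, we see that
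$E$ splits $B_{i+1}$. Now let $i+1<m$ and $b\in X_{i+2}\cap B(x,26r_{i+2})$.
The cuts available to $b$ are $E$ and the cuts of level $i+1$. Among them $E$
comes first, and it splits $B(b,60r_{i+2})\supset B_{i+1}$. Thus (b$_{i+1}$)
holds. By induction, $E$ splits $B_m$.
\end{proof}

\section{Existence of cubes with thin boundaries}

In the two proofs below, the constants do not depend on $\delta$ until its
value has been fixed.

\begin{theorem}\label{thm:main}
If $\mu$ is a doubling measure on a metric space $X$, then there is a system of
cubes $(\QQ_k)_{k\in\Z}$ such that
\begin{equation}\label{eq:main}
  \mu\bigl(\partial_t\QQ_k\cap B(x,R)\bigr)\le C\frac tR\,\mu\bigl(B(x,R)\bigr)
\end{equation}
for all $k\in\Z$, $x\in X$ and $0<t\le R\le\delta^k$. In particular,
\eqref{eq:small} holds with $\eta=1$. The ratio $\delta$ and all the constants
depend only on the doubling constant of $\mu$.
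\end{theorem}

\begin{proof}
Fix $n\in\N$. The cut $E_{l,a}$ will be the set given by Theorem \ref{thm:cut}
for $A=B(a,\rho_{l,a})$ and $s=r_{l+1}$, with a radius
$\rho_{l,a}\in[2r_l,3r_l]$ to be chosen. For any choice of the radii, (C1) and
(C2) hold with $c_0=c_0(D)$, and Theorem \ref{thm:cut}\eqref{cut1} gives
\begin{equation}\label{eq:shell}
  \partial_{101r_{l+1}}E_{l,a}\subset
  S_{l,a}:=\{y\in X:|d(y,a)-\rho_{l,a}|<102r_{l+1}\}\subset B(a,4r_l).
\end{equation}

We choose the radii one at a time, in the order of the cuts. When we come to
$\rho_{l,a}$, the guides on $X_l$ are already known. Let $W_{l,a}$ be the part
of $B(a,4r_l)$ covered by the sets $S_{l,b}$, $b<a$, and by the sets
$\partial_{101r_{l+1}}G$, where $G$ is the guide of a point of
$X_l\cap B(a,11r_l)$. A given point belongs to $S_{l,a}$ for a set of radii of
length at most $204\delta r_l$. By Fubini's theorem and Chebyshev's inequality,
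we may therefore choose $\rho_{l,a}$ so that
\begin{equation}\label{eq:choice}
  \mu(S_{l,a})\le612\,\delta\mu\bigl(B(a,4r_l)\bigr)\quad\text{and}\quad
  \mu(S_{l,a}\cap W_{l,a})\le612\,\delta\mu(W_{l,a}).
\end{equation}
A guide on $X_l$ has level less than $l$, so Theorem
\ref{thm:cut}\eqref{cut3} applies to it with $R=r_l$. Together with the first
estimate of \eqref{eq:choice} for the points $b<a$, this gives
$\mu(W_{l,a})\le C\delta\mu(B(a,r_l))$. Consequently,
\begin{equation}\label{eq:double}
  \mu(S_{l,a}\cap W_{l,a})\le C\delta^2\mu\bigl(B(a,r_l)\bigr).
\end{equation}

By \eqref{eq:choice}, the sets $S_{l,a}$ cover at most the fraction $C\delta$
of any ball of radius $r_l$. If $\delta$ is small enough, they cannot cover a
ball of radius $c_0^Kr_l/2$, and (C3) follows from \eqref{eq:shell}. Thus the
construction of Section \ref{sec:cubes} applies.

Suppose that $y$ is an $l$-corner and $y'\in B(y,r_{l+1})$. Then two members of
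$\CC_l(y)$ split $B(y',101r_{l+1})$. By \eqref{eq:oneguide}, the later of the
two is a cut $E_{l,a}$ of level $l$, and hence $y'\in S_{l,a}\cap W_{l,a}$. Let
$Y$ be any $r_{l+1}$-separated set of $l$-corners in a ball $B(x,r_l)$. As the
balls $B(y,r_{l+1}/2)$, $y\in Y$, are disjoint, \eqref{eq:double} gives
\begin{equation}\label{eq:corners}
  \sum_{y\in Y}\mu\bigl(B(y,r_{l+1})\bigr)\le C_1\delta^2\mu\bigl(B(x,r_l)\bigr)
\end{equation}
with $C_1=C_1(D)$.

For $-n\le k\le l\le m\le n$, put
\[
  \alpha_{k,l,m}=\sup_{x\in X}
  \frac{\mu(V_{k,l,m}\cap B(x,r_k))}{\mu(B(x,r_k))}.
\]
The set $V_{l,l,m}\cap B(x,r_l)$ is covered by the sets $\partial_{25r_{m+1}}E$
for at most $2K$ cuts $E$ of level at most $l$. Covering $B(x,r_l)$ by balls of
radius $r_{l+1}$ with bounded overlap and applying Theorem
\ref{thm:cut}\eqref{cut3} in each of them, we get
$\alpha_{l,l,m}\le C\delta^{m-l}$. If $k<l$, then $V_{k,l,m}$ consists of
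$k$-corners and is contained in $V_{k+1,l,m}$. Applying \eqref{eq:corners} to a
maximal $r_{k+1}$-separated subset of $V_{k,l,m}\cap B(x,r_k)$, we get
$\alpha_{k,l,m}\le C_1\delta^2\alpha_{k+1,l,m}$. Hence
\[
  \alpha_{k,l,m}\le C(C_1\delta^2)^{l-k}\delta^{m-l}
  =C(C_1\delta)^{l-k}\delta^{m-k}.
\]
We now fix $\delta$ so small that also $C_1\delta\le\frac12$. Summing over $l$
and using Lemma \ref{lem:key}, we obtain
\begin{equation}\label{eq:gamma}
  \mu\bigl(\Gamma_{k,m}(\pi^{(n)})\cap B(x,r_k)\bigr)
  \le C\delta^{m-k}\mu\bigl(B(x,r_k)\bigr).
\end{equation}

Let $\pi$ be the limit of a subsequence of $(\pi^{(n)})$ in $\Omega$. All the
maps $\pi_l$ are solid. Since the left-hand side of \eqref{eq:gamma} depends on
finitely many coordinates, $\pi$ satisfies \eqref{eq:gamma} for all $k\le m$.
For the cubes of Lemma \ref{lem:tree}, this is \eqref{eq:main} with $R=r_k$ and
$t=r_{m+1}$, and all other values of $t$ follow by monotonicity. For a general
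$R\le r_k$, choose $j\ge k$ with $r_{j+1}<R\le r_j$, and use
$\partial_t\QQ_k\subset\partial_t\QQ_j$ and the doubling condition. Covering a
cube $Q\in\QQ_k$ by boundedly many balls of radius $r_k$ gives
\eqref{eq:small}.
\end{proof}

\begin{theorem}\label{thm:random}
If $X$ is a doubling metric space, then there is a random system of cubes
$(\QQ_k)_{k\in\Z}$ such that
\[
  \PP\bigl(B(x,t)\text{ is not contained in a cube of }\QQ_k\bigr)
  \le Ct/\delta^k
\]
for all $k\in\Z$, $x\in X$ and $t>0$. The ratio $\delta$ and all the constants,
including those in \eqref{eq:balls}, are deterministic and depend only on the
doubling constant of $X$.
\end{theorem}

\begin{proof}
We construct a Borel regular outer probability measure $\PP$ on $\Omega$ and
use the cubes $\QQ_k(\pi)$. Fix $n\in\N$. For $|l|\le n$ and $a\in X_l$, let
$u_{l,a}$ be the function given by Theorem \ref{thm:level} for $f=d(\cdot,a)$
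and $s=r_l$. Put $E_{l,a}=\{u_{l,a}<\theta_{l,a}\}$, where the $\theta_{l,a}$
are independent and uniformly distributed on the finite sets
$(2r_l+r_{n+1}\Z)\cap[2r_l,3r_l]$. Then (C1) holds and the cuts of level $l$
are $(c_0,r_l)$-plump, which gives (C2). At most $K$ of them meet a ball of
radius $r_l$. Applying their plumpness in turn gives (C3), provided that
$26\delta\le c_0^{2K}$. Each coordinate of $\pi^{(n)}$ depends on finitely many
of the $\theta_{l,a}$, so $\pi^{(n)}$ is a random point of $\Omega$. We denote
probabilities for this construction by $\PP_n$.

Fix $x\in X$. For a cut $E$ of level $j$, let
\[
  J(E)=\{i: j\le i\le n\text{ and $E$ splits }B(x,100r_{i+1})\}.
\]
This set is either empty or an interval of integers starting at $j$. It can be
nonempty only for the at most $K$ cuts $E_{j,a}$ with $d(a,x)<5r_j$, and we
disregard the others. The sets $J(E)$ are independent. If $E_{j,a}$ splits
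$B(x,t)$, then $\theta_{j,a}$ lies in a fixed interval of length $24t$. For
$t\ge r_{n+1}$, this has probability at most $25t/r_j$. Hence
\begin{equation}\label{eq:depth}
  \PP_n(\#J(E)\ge p)\le2500\,\delta^p,\qquad p\ge1 .
\end{equation}

Let $-n\le k\le l\le m\le n$, and put $\lambda=\delta^{-2/3}$ and
$\nu(E)=\#(J(E)\cap[k,l))$. Take $\delta$ so small that
$2500\sum_{p\ge1}\delta^{p/3}\le1$. By \eqref{eq:depth}, the expectation of
$\lambda^{\nu(E)}$ for a cut of level $j$ is at most $2$ if $k\le j<l$, and at
most $1+\delta^{k-j}$ if $j<k$. It equals $1$ if $j\ge l$. By independence and
Markov's inequality,
\begin{equation}\label{eq:markov}
  \PP_n\Bigl(\sum_E\nu(E)\ge p\Bigr)\le C2^{K(l-k)}\delta^{2p/3},\qquad p\ge0 .
\end{equation}

If $x\in V_{k,l,m}$, then $m\in J(E)$ for a cut $E$ of some level $j\le l$.
Moreover, each $i\in[k,l)$ belongs to $J(E')$ for two different cuts $E'$, and
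neither of these is $E$ if $i<j$. Therefore
\[
  \#J(E)\ge m-j+1\qquad\text{and}\qquad
  \sum_{E'\ne E}\nu(E')\ge(l-k)+(j-k)_+ .
\]
For a fixed $E$, these two events are independent. Summing over $E$ and using
\eqref{eq:depth} and \eqref{eq:markov}, we get
\begin{align*}
  \PP_n(x\in V_{k,l,m})
  &\le C2^{K(l-k)}\sum_{j\le l}\delta^{m-j}\delta^{\frac23(l-k)+\frac23(j-k)_+}\\
  &\le C(l-k+1)\bigl(2^K\delta^{1/3}\bigr)^{l-k}\delta^{m-k}.
\end{align*}
Fix $\delta$ so small that also $2^K\delta^{1/3}\le\frac12$. Lemma
\ref{lem:key} now gives
\begin{equation}\label{eq:gammarandom}
  \PP_n\bigl(x\in\Gamma_{k,m}(\pi^{(n)})\bigr)\le C\delta^{m-k}.
\end{equation}

Let $\PP$ be a weak limit of a subsequence of the laws of $\pi^{(n)}$ on the
compact space $\Omega$. As solidity is a closed condition, all $\pi_l$ are
solid $\PP$-almost surely. The set $\{\pi: x\in\Gamma_{k,m}(\pi)\}$ is both
open and closed, so \eqref{eq:gammarandom} passes to the limit. By Lemma
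\ref{lem:tree}, this proves the claim for $t=r_{m+1}$, $m\ge k$, and hence for
all $t>0$.
\end{proof}

\section{Perimeter and smoothness}

In this section $\mu$ is a doubling measure on $X$ and $(\QQ_k)$ is the system
of Theorem \ref{thm:main}. Following \cite{Miranda}, the \emph{perimeter}
$\Per(E,U)$ of a Borel set $E$ in an open set $U$ is the infimum of
$\liminf_i\int_U\lip u_i\,d\mu$ over locally Lipschitz functions $u_i$ that
converge to $\mathbf 1_E$ in $L^1_{\mathrm{loc}}(U)$. Here $\lip u$ is the
pointwise Lipschitz constant of $u$. We write $\mathcal H^\beta$ for the
$\beta$-dimensional Hausdorff measure.

\begin{theorem}\label{thm:perimeter}
Every $Q\in\QQ_k$ satisfies $\Per(Q,X)\le C\mu(Q)/\delta^k$. If $X$ is
complete, $\mu$ is Ahlfors $\alpha$-regular with $\alpha>1$, and $X$ supports a
weak $(1,1)$-Poincar\'e inequality, then
\[
  cR^{\alpha-1}\le\mathcal H^{\alpha-1}\bigl(\partial Q\cap B(x,R)\bigr)
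  \le CR^{\alpha-1}
\]
for all $x\in\partial Q$ and $0<R\le\delta^k$, with constants depending only on
those in the assumptions.
\end{theorem}

\begin{proof}
The function $u_t=\langle1-\dist(\cdot,Q)/t\rangle$ is $t^{-1}$-Lipschitz. Near
each point outside $\partial_{2t}Q$, it is constant and equal to $\mathbf 1_Q$.
By \eqref{eq:main}, we have $\mu(\partial_{2t}Q)\le Ct\mu(Q)/\delta^k$ for
small $t$, and the first claim follows.

If $Y$ is a $t$-separated subset of $\partial Q\cap B(x,R)$ and $t\le R$, then
the balls $B(y,t/2)$, $y\in Y$, are disjoint and lie in
$\partial_tQ\cap B(x,2R)$. Hence $\#Y\le C(R/t)^{\alpha-1}$ by
\eqref{eq:main}, which gives the upper bound. Under the present assumptions
there is $\sigma\ge1$ such that every set $E$ of finite perimeter satisfies
\[
  \min\{\mu(B\cap E),\mu(B\setminus E)\}\le CR\Per\bigl(E,B(x,R)\bigr)
  \le CR\,\mathcal H^{\alpha-1}\bigl(\partial E\cap B(x,R)\bigr),
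\]
where $B=B(x,R/\sigma)$; see \cite{Miranda} for the first inequality and
\cite{Ambrosio} for the second. If $x\in\partial Q$, then both $B\cap Q$ and
$B\setminus Q$ contain a cube of $\QQ_j$ for some $j\ge k$ with
$\delta^j\ge cR$. By \eqref{eq:balls}, both have measure at least $cR^\alpha$.
This gives the lower bound.
\end{proof}

Fix $1\le p<\infty$. For $f\in L^p(\mu)$, let $M_kf$ be the function which on
each $Q\in\QQ_k$ equals the mean $f_Q$ of $f$ over $Q$, and let
$\Delta_kf=M_{k+1}f-M_kf$. Define
\[
  \omega(f,t)=\Bigl(\int_X\frac1{\mu(B(x,t))}\int_{B(x,t)}
  |f(x)-f(y)|^p\,d\mu(y)\,d\mu(x)\Bigr)^{1/p}.
\]
For $s>0$ and $1\le q\le\infty$, the \emph{Besov seminorm} $\|f\|_{s,p,q}$ is
the $\ell^q(\Z)$ norm of the sequence $\delta^{-ks}\omega(f,\delta^k)$. On
$\R^n$, the seminorm $\|f\|_{1,1,\infty}$ is comparable to the total variation
of $f$.

\begin{theorem}\label{thm:besov}
If $f\in L^p(\mu)$, then
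$\|M_kf\|_{1/p,p,\infty}\le C\|f\|_{1/p,p,\infty}$ for all $k\in\Z$. If
$0<s<1/p$, then $\|f\|_{s,p,q}$ is comparable to the $\ell^q(\Z)$ norm of
$\delta^{-ks}\|\Delta_kf\|_p$, with constants depending only on $D$, $s$ and
$p$.
\end{theorem}

\begin{proof}
If $Q,Q'\in\QQ_k$, $\dist(Q,Q')<r_k$ and $x\in Q$, then $Q'$ is a subset of
$B(x,r_{k-1})$ of comparable measure. By Jensen's inequality, both
$\int_Q|f-f_Q|^p\,d\mu$ and $\mu(Q)|f_Q-f_{Q'}|^p$ are thus at most a constant
times the contribution of the points $x\in Q$ to $\omega(f,r_{k-1})^p$. Only
the points of $\partial_{r_m}\QQ_k$ contribute to $\omega(M_kf,r_m)$. Hence
\eqref{eq:small} with $\eta=1$ gives, for $m\ge k$,
\begin{equation}\label{eq:JB}
  \|f-M_kf\|_p\le C\omega(f,r_{k-1}),\qquad
  \omega(M_kf,r_m)\le C\delta^{(m-k)/p}\omega(f,r_{k-1}).
\end{equation}
By Fubini's theorem and the doubling condition, also
$\omega(g,t)\le C\|g\|_p$ for all $g$ and $t$. For $m<k$ we therefore have
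$\omega(M_kf,r_m)\le\omega(f,r_m)+C\omega(f,r_{k-1})$. This and \eqref{eq:JB}
prove the first claim.

By \eqref{eq:JB}, $\|\Delta_kf\|_p\le C\omega(f,r_k)+C\omega(f,r_{k-1})$, which
is one half of the second claim. For the other half, notice that
$f-M_jf=\sum_{k\ge j}\Delta_kf$ in $L^p(\mu)$, and that
$\omega(M_jf,r_m)\to0$ as $j\to-\infty$ by \eqref{eq:JB}. Applying
\eqref{eq:JB} to $\Delta_kf=M_{k+1}\Delta_kf$, we get
\[
  \delta^{-ms}\omega(f,r_m)\le C\sum_{k\in\Z}
  \min\bigl\{\delta^{s(k-m)},\delta^{(1/p-s)(m-k)}\bigr\}\,
  \delta^{-ks}\|\Delta_kf\|_p .
\]
Young's inequality for convolutions on $\Z$ finishes the proof.
\end{proof}

\section{Further remarks}

\begin{remark}
(1) The exponent one is optimal in a large class of spaces. If
\eqref{eq:random} held with $\eta>1$, then by covering a rectifiable curve with
$O(1/t)$ balls of radius $t$ and letting $t\downarrow0$, we would see that the
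curve almost surely lies in one cube of each generation. So this is impossible
as soon as $X$ contains a nonconstant rectifiable curve. Similarly,
\eqref{eq:small} with $\eta>1$ makes the perimeters of all cubes vanish, which
a $(1,1)$-Poincar\'e inequality rules out unless $X$ is a single point.

(2) For a given $\eps>0$, the cubes of Theorem \ref{thm:main} can be chosen so
that the set of points $y$ for which $B(y,t)$ meets three cubes of $\QQ_k$
satisfies \eqref{eq:main} with $(t/R)^{2-\eps}$ in place of $t/R$. Indeed, if
$f_m$ takes three values on $B_m$ in the proof of Lemma \ref{lem:key}, then
(a$_m$) fails, and so the point is an $i$-corner for all $k\le i<m$. By
\eqref{eq:corners}, such points fill at most the fraction
$(C_1\delta^2)^{m-k}$ of a ball of radius $r_k$. It remains to take
$\delta^\eps\le1/C_1$ and pass to the limit as before.

(3) In \cite{AH,HT}, the parents of the cubes are chosen independently in
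different generations. This is not so in Theorem \ref{thm:random}, where one
cut may serve as a guide at all finer scales, and we do not settle whether
\eqref{eq:random} with $\eta=1$ is compatible with such independence. Nor have
we arranged the centres of the cubes to form nested sets, as they do in
\cite{KRS}.
\end{remark}

\end{document}
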